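\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Banded Toeplitz matrices with real limiting spectrum]
{Banded Toeplitz matrices with real limiting spectrum: a corrected criterion and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shapiro and \v{S}tampach stated that three properties of a banded Toeplitz matrix are equivalent: its limiting spectrum is real, its symbol is real on a Jordan curve, and all its finite sections have real spectrum. They later withdrew one step of the proof. We show that the statement has no proof, because no two of the three properties are equivalent, even for real matrices. In particular, a real limiting spectrum does not force the finite sections to have real eigenvalues. We also give a short proof of a corrected criterion, valid for all complex Laurent polynomial symbols: the limiting spectrum is real exactly when the symbol is real on a Jordan curve that separates the roots of the characteristic equation according to their moduli.
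\end{abstract}

\maketitle

\section{Introduction}

Consider a Laurent polynomial with complex coefficients,
\begin{equation}\label{eq:b}
 b(z)=\sum_{k=-r}^{s}a_kz^k,\qquad a_{-r}a_s\neq0,\quad r,s\geq1,
\end{equation}
and the Toeplitz matrices $T_n(b)=(a_{i-j})_{i,j=0}^{n-1}$ with symbol $b$. As $n$ grows, their eigenvalues approach the \emph{limiting set}
\[
 \Lambda(b):=\Big\{\lambda\in\C\;\Big|\;\lim_{n\to\infty}\dist\big(\lambda,\spec(T_n(b))\big)=0\Big\}.
\]
Number the $r+s$ roots of the equation $b(z)=\lambda$, with multiplicities, so that $|z_1(\lambda)|\leq\dots\leq|z_{r+s}(\lambda)|$. The theorem of Schmidt and Spitzer \cite{SchSp}, see also \cite[Chp.~11]{BG}, states that
\begin{equation}\label{eq:SS}
 \Lambda(b)=\{\lambda\in\C\mid |z_r(\lambda)|=|z_{r+1}(\lambda)|\}.
\end{equation}
This is the only result on Toeplitz matrices that we use without proof.

The main theorem of Shapiro and \v{S}tampach \cite[Thm.~1]{ShSt} asserts the equivalence of the following properties:
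\begin{enumerate}[{\upshape(i)}]
 \item $\Lambda(b)\subset\R$;
 \item there is a Jordan curve in $b^{-1}(\R)\subset\C\setminus\{0\}$;
 \item $\spec(T_n(b))\subset\R$ for every $n\in\N$.
\end{enumerate}
In an erratum \cite{ShSt2}, prompted by an observation of Chen and Zhang, they withdrew the proof of (ii)$\Rightarrow$(iii), while expecting this implication, or at least (ii)$\Rightarrow$(i), to be true. Chen and Zhang \cite{CZ} argued for the sufficiency of a loop condition by identifying the loop with the generalized Brillouin zone, the set of roots responsible for the equality in~\eqref{eq:SS}. Giandinoto \cite{G} extended (i)$\Rightarrow$(ii) to generic block Toeplitz matrices and conjectured the converse.

The work closest to ours is due to de~Bruijn and Hiltunen \cite{BH1,BH2}. They consider real symbols with $r=s$ for which the two middle roots are strictly separated in modulus from the others. For these they prove that (i) holds precisely when the middle roots of equal modulus, for real $\lambda$, trace a $C^1$ polar curve. They also mention in \cite[Sec.~2]{BH2}, without a reference, that counterexamples to the Jordan curve criterion have been announced. We have not seen those examples and claim no priority for the failure of (ii)$\Rightarrow$(i). We know of no earlier counterexample to (i)$\Rightarrow$(iii).

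We do not give a simpler proof of \cite[Thm.~1]{ShSt} as stated, since that theorem is false. Instead, we decide all six implications between (i), (ii) and (iii), and we identify the condition missing from (ii).

\begin{defn}
A Jordan curve $\gamma\subset b^{-1}(\R)$ is called \emph{ordering} if $|z|\leq|w|$ whenever $z$ lies inside or on $\gamma$, $w$ lies outside or on $\gamma$, and $b(z)=b(w)\in b(\gamma)$.
\end{defn}

This condition involves only values in the real interval $b(\gamma)$. It implies that points of $\gamma$ at which $b$ takes the same value have the same modulus.

\begin{thm}\label{thm:criterion}
Let $b$ be as in~\eqref{eq:b}. Then $\Lambda(b)\subset\R$ if and only if $b^{-1}(\R)$ contains an ordering Jordan curve. In that case, every Jordan curve $\gamma\subset b^{-1}(\R)$ is ordering, and $\Lambda(b)=b(\gamma)$.
\end{thm}

Neither real coefficients nor any nondegeneracy is assumed here. Theorem~\ref{thm:criterion} contains (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(i) follows from the definition of $\Lambda(b)$. The next theorem shows that neither implication can be reversed.

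\begin{thm}\label{thm:false}
\leavevmode
\begin{enumerate}[{\upshape(a)}]
\item The symbol
\begin{equation}\label{eq:ex1}
 b(z)=\frac{2}{z^2}-\frac1z-9+z+17z^2+12z^3+2z^4
\end{equation}
satisfies {\upshape(ii)}, but neither {\upshape(i)} nor {\upshape(iii)}.
\item For every sufficiently large $n$ divisible by $4$, the symbol
\begin{equation}\label{eq:ex2}
 b_n(z)=\frac{1+z^2}{z}\left(1+\frac{z^2}{10}\right)\left(1+\frac{z^n(1+z^2)^4}{32}\right)^{\!64}
\end{equation}
satisfies $\Lambda(b_n)\subset\R$, but $T_n(b_n)$ has a non-real eigenvalue.
\end{enumerate}
\end{thm}

Section~\ref{sec:main} derives Theorem~\ref{thm:criterion} from the continuity of roots and the maximum principle. Section~\ref{sec:ex} proves Theorem~\ref{thm:false} and answers a question from \cite{ShSt} on Hankel matrices. A determinant needed for part (b) is computed in the Appendix. No step relies on numerical computation.

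\section{Main results}\label{sec:main}

The leading and constant coefficients of $z^r(b(z)-\lambda)$ are nonzero and independent of $\lambda$. Hence the roots are nonzero and depend continuously on $\lambda$ as an unordered tuple, and each $|z_k(\lambda)|$ is continuous. Rouch\'e's theorem, applied on an arbitrary fixed circle about $0$, gives
\begin{equation}\label{eq:infty}
 z_r(\lambda)\to0\quad\text{and}\quad z_{r+1}(\lambda)\to\infty,\qquad\text{as }\lambda\to\infty.
\end{equation}
In particular, $\Lambda(b)$ is bounded.

\subsection{The Jordan curve}

We begin with (i)$\Rightarrow$(ii). The idea that $b^{-1}(\Lambda(b))$ separates $0$ from $\infty$ is taken from \cite[Thm.~5]{ShSt}.

\begin{lem}\label{lem:curve}
If $\Lambda(b)\subset\R$, then there is a Jordan curve in $b^{-1}(\R)$.
\end{lem}

\begin{proof}
Choose a compact real interval $J\supset\Lambda(b)$ of positive length and cut it at the critical values of $b$. Each piece lifts under $b$ to $r+s$ simple arcs that can meet only at their endpoints. So $G:=b^{-1}(J)$ is a finite plane graph.

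If $z\notin G\cup\{0\}$, then $|z_r(b(z))|<|z_{r+1}(b(z))|$ by~\eqref{eq:SS}. Thus the continuous function
\[
 z\mapsto|z|^2-|z_r(b(z))|\,|z_{r+1}(b(z))|
\]
is negative when $z$ is one of the first $r$ roots for the value $b(z)$, and positive otherwise. By~\eqref{eq:infty}, it is negative near $0$ and positive near $\infty$. Therefore $\C\setminus(G\cup\{0\})$ is disconnected, and so is the open set $\C\setminus G$. A finite forest does not disconnect the plane, so $G$ contains a cycle. This cycle is the required curve.
\end{proof}

The next lemma attaches to any such curve a function that compares the roots on its two sides. A related count of roots, for the generalized Brillouin zone, appears in \cite{ZYF}.

\begin{lem}\label{lem:u}
Let $\gamma\subset b^{-1}(\R)$ be a Jordan curve and $I:=b(\gamma)$. For $\lambda\in\C\setminus I$, exactly $r$ roots of $b(z)=\lambda$ lie inside $\gamma$, and $s$ lie outside. The function
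\[
 u(\lambda):=\max\big\{|z/w|\;\big|\; b(z)=b(w)=\lambda,\ z\text{ inside }\gamma,\ w\text{ outside }\gamma\big\}
\]
is continuous and subharmonic on $\C\setminus I$, and $u(\lambda)\to0$ as $\lambda\to\infty$. Moreover,
\begin{equation}\label{eq:u}
 u(\lambda)<1\ \Rightarrow\ \lambda\notin\Lambda(b),\qquad\quad u(\lambda)=1\ \Rightarrow\ \lambda\in\Lambda(b).
\end{equation}
\end{lem}

\begin{proof}
The origin lies inside $\gamma$. Otherwise $\Im b$ would be harmonic inside $\gamma$ and zero on $\gamma$, and $b$ would be constant.

The set $I$ is a compact real interval, so $\C\setminus I$ is connected. No root meets $\gamma$ while $\lambda$ moves in $\C\setminus I$. Hence the number of inner roots is constant and $u$ is continuous. By~\eqref{eq:infty}, this number is $r$, and $u$ tends to $0$ at infinity.

Away from the critical values of $b$, the roots are locally holomorphic in $\lambda$. There $u$ is locally a maximum of finitely many moduli of holomorphic functions, and so it is subharmonic. The finitely many critical values are removable, since $u$ is continuous.

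Finally, if $u(\lambda)\leq1$, the inner roots can be numbered as the first $r$ roots. Then $u(\lambda)=|z_r(\lambda)/z_{r+1}(\lambda)|$, and \eqref{eq:u} follows from~\eqref{eq:SS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Suppose that $\Lambda(b)\subset\R$, and let $\gamma$ be any Jordan curve in $b^{-1}(\R)$; one exists by Lemma~\ref{lem:curve}. By~\eqref{eq:u}, the function $u$ omits the value $1$ on the open upper and lower half-planes. It tends to $0$ at infinity, so $u<1$ on both. Consequently,
\begin{equation}\label{eq:sides}
 |z|\leq|z_r(b(z))|\ \text{ for $z$ inside $\gamma$},\qquad |w|\geq|z_{r+1}(b(w))|\ \text{ for $w$ outside $\gamma$},
\end{equation}
provided that $b(z)$ and $b(w)$ are not real. Since $b$ is an open map, the points with non-real values are dense. By continuity, \eqref{eq:sides} therefore holds for all $z\neq0$ inside or on $\gamma$ and all $w$ outside or on $\gamma$. Taking $b(z)=b(w)$ shows that $\gamma$ is ordering. Taking $z=w\in\gamma$ and using~\eqref{eq:SS} shows that $b(\gamma)\subset\Lambda(b)$.

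Conversely, let $\gamma$ be ordering, and let points $\lambda_k\notin I$ converge to $x\in I$. The pairs of roots at which $u(\lambda_k)$ is attained stay in a compact subset of $(\C\setminus\{0\})^2$. Each of their limit points $(z,w)$ has $b(z)=b(w)=x$, with $z$ inside or on $\gamma$ and $w$ outside or on $\gamma$. Hence $\limsup_k u(\lambda_k)\leq1$. Since $u$ also tends to $0$ at infinity, the strong maximum principle gives $u<1$ on the connected set $\C\setminus I$. By~\eqref{eq:u}, $\Lambda(b)\subset I=b(\gamma)\subset\R$. \qed

\section{Examples}\label{sec:ex}

Throughout this section, $z=x+\ii y$ with $x,y\in\R$.

\subsection{Example 1 (7-diagonal case)}

We prove Theorem~\ref{thm:false}(a). The curve below, and the device of composing a symbol with a real function, come from \cite[Secs.~4.3 and~4.4]{ShSt}. Put
\[
 c(z):=\frac{(1+z)^3}{z},\qquad \gamma(t):=\frac{e^{\ii t}}{2\cos(t/3)},\quad t\in[-\pi,\pi].
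\]
We have $\Im c(z)=y\,(3+2x-|z|^{-2})$. The second factor vanishes on the Jordan curve $\gamma$, because $\cos t=4\cos^3(t/3)-3\cos(t/3)$. Expanding shows that the symbol~\eqref{eq:ex1} equals
\[
 b=c\,(2c-13).
\]
So $b$ is real on $\gamma$, and (ii) holds. On the other hand,
\[
 T_2(b)=\begin{pmatrix}-9&-1\\ 1&-9\end{pmatrix}
\]
has the eigenvalues $-9\pm\ii$, and (iii) fails.

Since $c(\gamma(0))=27/4$ and $c(\gamma(\pi))=0$, there is $t_0\in(0,\pi)$ with $c(\gamma(t_0))=13/2$. Then $b(\gamma(t_0))=b(\gamma(\pi))=0$, whereas $|\gamma(t_0)|<1=|\gamma(\pi)|$. Thus $\gamma$ is not ordering, and (i) fails by Theorem~\ref{thm:criterion}. \qed

\begin{rem}
This example also refutes Theorem~8 and the construction in Section~4.4 of \cite{ShSt}, both left open in \cite{ShSt2}. In addition, it is asked in \cite[Sec.~2.2]{ShSt} whether a real symbol satisfies (i) when all the Hankel matrices $(h_{i+j})_{i,j=0}^{n-1}$ are positive definite, where $h_m$ is the constant term of $b^m$. The answer is negative. For the symbol~\eqref{eq:ex1}, the numbers $h_m$ are real, so
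\[
 h_m=\Re\left(\frac{1}{2\pi\ii}\oint_\gamma b(z)^m\,\frac{\dd z}{z}\right)=\frac1{2\pi}\int_{-\pi}^{\pi}b(\gamma(t))^m\,\dd t.
\]
These are the moments of a probability measure on $\R$ with infinite support. All the Hankel matrices are therefore positive definite, although (i) fails.
\end{rem}

\subsection{Example 2 (Hessenberg case)}

We prove Theorem~\ref{thm:false}(b). Let $n$ be a positive multiple of $4$. Write the symbol~\eqref{eq:ex2} as $b_n=fq_n/z$, where
\[
 f(z):=(1+z^2)\left(1+\frac{z^2}{10}\right),\qquad q_n(z):=\left(1+\frac{z^n(1+z^2)^4}{32}\right)^{\!64}.
\]
The factor $q_n$ adds $2$ to the lower left entry of $T_n(f/z)$, which is enough to produce a non-real eigenvalue. It keeps the limiting set real for two reasons: it is close to $1$ along the Jordan curve of $f/z$, and it is bounded above and below on the unit disc, uniformly in $n$.

\begin{lem}\label{lem:eigen}
The matrix $T_n(b_n)$ has an eigenvalue $\ii\tau$ with $\tau>0$.
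\end{lem}

\begin{proof}
The symbol $b_n$ is odd, so conjugation by $\diag(1,-1,1,\dots)$ changes the sign of $T_n(b_n)$. Hence the real polynomial $\chi(\lambda):=\det(\lambda-T_n(b_n))$ is even, and $\chi(\ii\tau)$ is real for real $\tau$. Since $4$ divides $n$, we have $\chi(\ii\tau)\to+\infty$ as $\tau\to\infty$. By Lemma~\ref{lem:det} in the Appendix, $\chi(0)<0$.
\end{proof}

It remains to find an ordering curve for large $n$. Put $\delta=\delta(z):=1-|z|^2$ and
\[
 E_M:=\{z\in\C\mid x^2\leq M\delta(z)\},\qquad M>0.
\]
This is a closed elliptic disc with major axis $[-\ii,\ii]$. It lies in the closed unit disc and grows with $M$. From the identity $|1+z^2|^2=4x^2+\delta^2$ we obtain
\begin{equation}\label{eq:ellipse}
 4x^2\leq|1+z^2|^2\ \text{ on }\C,\qquad |1+z^2|^2\leq(4M+1)\delta\ \text{ on }E_M.
\end{equation}
From now on $M:=5\cdot3^{130}$. What matters about this number is that it does not depend on $n$. Define the real polynomial $g_n$ by
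\[
 b_n(z)=\frac1z+\frac{11}{10}z+\frac1{10}z^3+g_n(z).
\]

\begin{lem}\label{lem:small}
For all sufficiently large $n$, we have
\begin{equation}\label{eq:small}
 |g_n|\leq\frac{\delta}{25},\qquad |g_n'|\leq\frac1{25},\qquad |g_n''|\leq\frac1{25}\qquad\text{on }E_M.
\end{equation}
\end{lem}

\begin{proof}
By the binomial formula,
\[
 g_n(z)=\frac{f(z)(q_n(z)-1)}{z}=(1+z^2)^5\sum_{k=1}^{64}p_k(z)z^{kn-1},
\]
with polynomials $p_k$ independent of $n$. The Leibniz rule and~\eqref{eq:ellipse} give
\[
 |g_n^{(j)}(z)|\leq C|z|^{n-3}\sum_{l=0}^{j}n^l\,\delta^{(5-j+l)/2},\qquad z\in E_M,\quad j=0,1,2,
\]
with $C$ independent of $n$ and $z$. For fixed $a>0$, we have $\delta^a|z|^{n-3}\leq\delta^ae^{-(n-3)\delta/2}=O(n^{-a})$ uniformly on the closed unit disc. Hence, uniformly on $E_M$,
\[
 |g_n|\leq O(n^{-3/2})\,\delta,\qquad g_n'=O(n^{-3/2}),\qquad g_n''=O(n^{-1/2}).\qedhere
\]
\end{proof}

Fix any $n$ for which~\eqref{eq:small} holds.

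\begin{lem}\label{lem:gamma}
There is a Jordan curve $\gamma\subset E_4\cap b_n^{-1}(\R)$ such that $b_n'=0$ on $\gamma\cap\R$.
\end{lem}

\begin{proof}
For $z\in E_4\setminus\{0\}$, define
\[
 \psi(z):=\Re\int_0^1g_n'(x+\ii ty)\,\dd t,\qquad
 \Psi(z):=-\frac1{|z|^2}+\frac{11}{10}+\frac{3x^2-y^2}{10}+\psi(z).
\]
The segment of integration lies in $E_4\subset E_M$. We have $\Im g_n=y\psi$ and $\Im b_n=y\Psi$, and $\Psi=b_n'$ on the real axis. It therefore suffices to show that the zero set $\gamma$ of $\Psi$ is a Jordan curve.

Clearly $\Psi(z)\to-\infty$ as $z\to0$. By~\eqref{eq:small}, the radial derivative of $\Psi$ is at least $2-\frac15-\frac1{25}>0$. On $\partial E_4$ we have $x^2=4\delta$, $y^2=1-5\delta$ and $0\leq\delta\leq\frac15$, so that
\[
 \Psi-\psi=\delta\left(\frac{17}{10}-\frac1{1-\delta}\right)\geq\frac{9}{20}\,\delta.
\]
Also $|\psi|\leq\frac25\delta$ on $\partial E_4$. Indeed, if $\delta\leq\frac1{10}$, then $y^2\geq\frac12$ and $|\psi|\leq|g_n|/|y|\leq\sqrt2\,\delta/25$. If $\delta\geq\frac1{10}$, then $|\psi|\leq\frac1{25}\leq\frac25\delta$. Thus $\Psi\geq0$ on $\partial E_4$.

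It follows that each ray from $0$ meets the compact set $\gamma$ exactly once. So $z\mapsto z/|z|$ maps $\gamma$ homeomorphically onto the unit circle.
\end{proof}

\begin{lem}\label{lem:ordering}
The curve $\gamma$ of Lemma~\ref{lem:gamma} is ordering.
\end{lem}

\begin{proof}
Let $\zeta\in\gamma$ and $\lambda:=b_n(\zeta)$. The real polynomial
\[
 F(z):=z(b_n(z)-\lambda)=f(z)+zg_n(z)-\lambda z
\]
vanishes at $\zeta$ and $\overline\zeta$. If $\zeta$ is real, it is a multiple zero, by Lemma~\ref{lem:gamma}.

First, $F$ has no further zero in $E_M$. This is the classical argument of Noshiro, Warschawski and Ozaki. By~\eqref{eq:small},
\[
 \Re F''=\Re\left(\frac{11}5+\frac65z^2+2g_n'+zg_n''\right)\geq1-\frac3{25}>0\qquad\text{on }E_M.
\]
The Hermite--Genocchi formula, see \cite{dB}, expresses the second divided difference at any three points, not necessarily distinct, as
\[
 F[w_0,w_1,w_2]=\int_0^1\!\!\int_0^{t}F''\big((1-t)w_0+(t-\tau)w_1+\tau w_2\big)\,\dd\tau\,\dd t.
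\]
Since $E_M$ is convex, this is nonzero for $w_0,w_1,w_2\in E_M$. So $F$ has at most two zeros in $E_M$, counted with multiplicity.

Second, every zero $w$ of $F$ with $|w|\leq|\zeta|$ lies in $E_M$. For such a zero,
\[
 |f(w)q_n(w)|=|\lambda w|\leq|\lambda\zeta|=|f(\zeta)q_n(\zeta)|.
\]
On the closed unit disc, $(\frac12)^{64}\leq|q_n|\leq(\frac32)^{64}$ and $\frac9{10}\leq|1+z^2/10|\leq\frac{11}{10}$. Hence $|1+w^2|\leq3^{65}|1+\zeta^2|$. As $\zeta\in E_4$, \eqref{eq:ellipse} yields
\[
 4(\Re w)^2\leq3^{130}|1+\zeta^2|^2\leq17\cdot3^{130}\,\delta(\zeta)\leq4M\delta(w),
\]
that is, $w\in E_M$.

By these two facts, every root of $b_n(z)=\lambda$ has modulus at least $|\zeta|$. A root inside or on $\gamma$ lies in the convex set $E_4\subset E_M$, so it equals $\zeta$ or $\overline\zeta$ and has modulus exactly $|\zeta|$. Therefore $\gamma$ is ordering.
\end{proof}

By Lemma~\ref{lem:ordering} and Theorem~\ref{thm:criterion}, $\Lambda(b_n)\subset\R$. Together with Lemma~\ref{lem:eigen}, this proves Theorem~\ref{thm:false}(b).

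\begin{rem}
The proof shows that $|z_1(\lambda)|=|z_2(\lambda)|<|z_3(\lambda)|$ for all $\lambda\in\Lambda(b_n)$. So (i)$\Rightarrow$(iii) fails even when the curve has a polar parametrization and the middle roots are strictly separated from the others. For each symbol we have exhibited only one section with a non-real eigenvalue. We do not decide whether (i) always implies that all sufficiently large sections have real spectrum. Under the separation hypothesis of \cite{BH2} it does; see Section~3 of that paper.
\end{rem}

\section*{Appendix -- the determinant in Example 2}

\begin{lem}\label{lem:det}
If $n$ is a positive multiple of $4$, then
\[
 \det T_n(b_n)=\sum_{j=0}^{n/2}10^{-j}-2<0.
\]
\end{lem}

\begin{proof}
We use the classical expression of a Hessenberg Toeplitz determinant as a Taylor coefficient. The matrix $T_{n+1}(fq_n)$ is lower triangular with unit diagonal. Its inverse is the lower triangular Toeplitz matrix formed from the Taylor coefficients of $1/(fq_n)$ at $0$. Deleting the first row and the last column of $T_{n+1}(fq_n)$ leaves $T_n(b_n)$. Since $n$ is even, Cramer's rule shows that $\det T_n(b_n)$ is the coefficient of $z^n$ in $1/(fq_n)$. The formula now follows from
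\[
 \frac1{f(z)}=\sum_{m=0}^{\infty}(-1)^m\Bigg(\sum_{j=0}^m10^{-j}\Bigg)z^{2m},\qquad \frac1{q_n(z)}=1-2z^n+O(z^{n+1}),
\]
because $n/2$ is even. The value is less than $\frac{10}{9}-2<0$.
\end{proof}

\end{document}
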